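\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\d{{\rm d}}
\def\eps{\varepsilon}
\def\sgn{\mathop{\rm sgn}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}

\begin{document}

\title{Brownian motion in Weyl chambers, last passage time and iterated arc-sine laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Brownian motion in $\R^d$ is run for a unit time from the origin, and $g$ is the time of its last visit to the mirrors of a finite reflection group. We find the law of $g$ for every such group. It is a finite sum of $r$-fold iterated integrals of arc-sines, where $r$ is the largest number of mutually orthogonal mirrors. The $\arcsin$ and $(\arcsin)^2$ laws of Comtet and Desbois correspond to the dihedral groups. We prove that these laws and their products are the only elementary ones in the family. For the symmetric group we obtain a second formula, in terms of Wallis integrals. It gives, for all $n$ and at all times, the survival probability of $n$ vicious walkers with Gaussian initial positions.
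\end{abstract}

\vskip1cm

The second arc-sine law of P. L\'evy \cite{levy} describes the last zero $g$ of a linear Brownian path, started at the origin and observed until time $1$. It reads $P(g<u)=\frac2\pi\arcsin\sqrt u$. Comtet and Desbois \cite{CD} asked what becomes of it in the plane, when $g$ is the last visit to a set of rays. They obtained a double series, and summed it when the rays form $l$ lines cutting the plane into equal sectors:
\begin{align}
P(g<u)&=\frac{2l}{\pi}\sum_{k=0}^{l-1}\arcsin\Big(\sqrt u\,\cos\frac{2\pi k}{l}\Big), && l\ \text{odd},\label{odd}\\
P(g<u)&=\frac{2l}{\pi^2}\sum_{k=0}^{l-1}(-1)^k\arcsin^2\Big(\sqrt u\,\cos\frac{\pi k}{l}\Big), && l\ \text{even}.\label{even}
\end{align}
They found the role of the parity of $l$ surprising, and they used the case $l=3$ to treat the collisions of three particles.

\medskip
These $l$ lines are the mirrors of a dihedral group. The aim of this Letter is to solve the same problem for all finite reflection groups, in any dimension. We first derive the general law (\ref{main}), which contains (\ref{odd}) and (\ref{even}) and explains the parity effect. We then show that this law is an elementary function if and only if every irreducible component of the group has rank at most two. Lastly, we extend the three-particle result to any number of particles, with the series (\ref{wallis}) and its large $n$ behavior (\ref{largen}).

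\medskip
Last passage times have also been studied on graphs \cite{DB}. Exit from a planar wedge is now well understood, for an arbitrary angle \cite{CBM} and for radial Dunkl processes \cite{demni}. In higher dimension, exit from a Weyl chamber includes the problem of vicious walkers \cite{fisher,grabiner}. The closest work is that of Doumerc and O'Connell \cite{DOC} (see also \cite{DM}). They write the survival probability from a given point as a signed sum over certain sets of roots, which becomes a Pfaffian for particles on a line. Related cancellations underlie Herb's 2-structures \cite{EMR}. To deduce the law of $g$, one still has to integrate over the starting point in $\R^d$, and we know of no evaluation of this integral for an irreducible group of rank three or more. We shall use instead the differential formula of Schl\"afli and Plackett \cite{plackett}. It is known to express spherical volumes as iterated integrals \cite{aomoto}, and the point here is that most of its terms cancel.

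\vskip.5cm
Let us fix a finite reflection group $W$ acting on $\R^d$, and let $R$ be the set of its $N$ positive roots, taken of unit length (see \cite{humphreys} for the standard facts used below). Let $F$ be the union of the mirrors $\alpha^\perp$, let $B$ be a Brownian motion started at $0$, and put
\[
g=\sup\{t\le1:\ B_t\in F\},\qquad \eps_R(x)=\prod_{\alpha\in R}\sgn(\alpha\cdot x).
\]
An empty product equals $1$. The function $\eps_R$ is constant in each chamber and changes sign under every reflection of $W$.

If the path avoids $F$ during $[u,1]$, then $\eps_R(B_u)\eps_R(B_1)=1$. Otherwise we apply the strong Markov property at the first visit to $F$ after time $u$. Reflecting the rest of the path in a mirror through that point shows that $\eps_R(B_1)$ has conditional mean zero. Hence
\be\label{stab}
P(g<u)=\Phi_R(\rho):=E\big[\eps_R(X)\,\eps_R(Y)\big],\qquad \rho=\sqrt u,
\ee
where $X=B_u/\sqrt u$ and $Y=B_1$ are standard Gaussian vectors with $E[X_iY_j]=\rho\,\delta_{ij}$. In particular $\Phi_R$ is the product of the laws of the irreducible components of $R$.

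The relevant integer is the size $r$ of a maximal family of mutually orthogonal roots. It is classical that $r$ does not depend on the family. Indeed, no root is orthogonal to the span of such a family, so this span contains a point outside $F$. The product of the corresponding reflections sends that point to its opposite, and therefore sends a chamber to the opposite chamber. All the elements of $W$ with this property are conjugate, and $r$ is the multiplicity of their eigenvalue $-1$. For $l$ lines in the plane, $r=1$ if $l$ is odd and $r=2$ if $l$ is even.

\vskip.5cm
Consider for a moment an arbitrary positive root system $R$, and an arbitrary non-degenerate centered Gaussian vector $Z$ whose covariance depends smoothly on a parameter. We call a plane $S$ \emph{even} if it is spanned by two orthogonal roots. Among planes spanned by roots, this is the same as containing an even number of positive roots. List these roots as $\gamma_1,\dots,\gamma_{2m}$ in angular order. The signs of the $\gamma_i\cdot Z$ change at most once along the list, and their product is $-1$ exactly when the change occurs after an odd index. Two centered Gaussian variables with correlation $c$ have opposite signs with probability $\frac1\pi\arccos c$. Thus
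\be\label{plane}
E\,\eps_{R\cap S}(Z)=1-\frac2\pi\sum_{j=1}^m\arccos\,{\rm corr}\big(\gamma_{2j-1}\cdot Z,\ \gamma_{2j}\cdot Z\big).
\ee
For $m=1$ this is $2/\pi$ times the arc-sine of a correlation.

The half-turn $h_S$, equal to $-1$ on $S$ and to $+1$ on $S^\perp$, belongs to the group. It pairs off, up to sign, the positive roots that lie neither in $S$ nor in $S^\perp$. Let $\nu(S)$ be the number of these pairs that it sends to negative roots. Since $\gamma$ and $h_S\gamma$ define the same linear form on $S^\perp$, we have
\be\label{pair}
\eps_{R\setminus S}=(-1)^{\nu(S)}\,\eps_{R\cap S^\perp}\qquad\text{almost everywhere on }S^\perp .
\ee
We claim that
\be\label{diff}
\d E\,\eps_R(Z)=\sum_{S\ \rm even}(-1)^{\nu(S)}\;
E\big[\eps_{R\cap S^\perp}(Z)\,\big|\,Z\in S^\perp\big]\;\d E\,\eps_{R\cap S}(Z).
\ee

To prove it, we use the formula of Schl\"afli and Plackett \cite{plackett}. For a non-degenerate centered Gaussian vector $(\xi_i)$, it states that
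\[
\d P(\text{all }\xi_i>0)=\sum_{i<j}P\big(\xi_k>0\text{ for }k\ne i,j\,\big|\,\xi_i=\xi_j=0\big)\;\d P(\xi_i>0,\ \xi_j>0).
\]
It applies to each chamber, since the normals to its walls are linearly independent. Sum over the chambers with the signs $\eps_R$, and group the terms according to the face $f$ of codimension two which they involve. Such a face is open in $S^\perp$ for some plane $S$ spanned by roots. The chambers around $f$ correspond one to one to the sectors cut out by $R\cap S$, and in all of them the roots outside $S$ keep the signs which they have on $f$. The total contribution of $f$ is therefore
\[
\eps_{R\setminus S}(f)\;P(Z\in f\,|\,Z\in S^\perp)\;\d E\,\eps_{R\cap S}(Z).
\]
If $S$ contains an odd number of positive roots, $\eps_{R\cap S}$ is an odd function and the last factor vanishes. If $S$ is even, we sum over the faces, which tile $S^\perp$, and use (\ref{pair}). This proves (\ref{diff}).

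\vskip.5cm
We now return to (\ref{stab}). Take $Z=(X,Y)\in\R^{2d}$ and the doubled system
\[
\widehat R=\{(\alpha,0):\alpha\in R\}\cup\{(0,\alpha):\alpha\in R\},
\]
so that $\Phi_R=E\,\eps_{\widehat R}(Z)$. The conditional expectation in (\ref{diff}) is of the same type as the left-hand side, with a smaller root system, so the identity can be iterated. Maximal orthogonal families in $\widehat R$ have $2r$ elements. Hence some roots remain after fewer than $r$ steps, and none remains after $r$ steps. At $\rho=0$ the conditioned vectors are isotropic, so the expectation vanishes as long as a root remains. All the constants of integration are thus zero.

To state the outcome, call \emph{chain} a sequence $(S_1,\dots,S_r)$ of mutually orthogonal even planes of $\widehat R$. Let $\nu_k$ be the integer $\nu(S_k)$, computed among the roots orthogonal to $S_1,\dots,S_{k-1}$, and put
\[
\Theta_k(\rho)=E\big[\eps_{\widehat R\cap S_k}(Z)\,\big|\,Z\perp S_1,\dots,S_{k-1}\big].
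\]
This function is given explicitly by (\ref{plane}), with the partial correlations of the matrix $\left(\begin{smallmatrix}I&\rho I\\ \rho I&I\end{smallmatrix}\right)$. These are algebraic functions of $\rho$, analytic on $[0,1)$. For the types $A$, $D$, $E$ and $H$, each $\Theta_k$ is $2/\pi$ times a single arc-sine. We have proved our main formula: \emph{for every finite reflection group and $0\le u<1$,}
\be\label{main}
P(g<u)=\sum_{(S_1,\dots,S_r)}(-1)^{\nu_1+\dots+\nu_r}
\int_{0<\rho_r<\dots<\rho_1<\sqrt u}\d\Theta_1(\rho_1)\cdots\d\Theta_r(\rho_r),
\ee
\emph{where the sum runs over the finite set of chains.}

\medskip
The first step deserves to be written out. If $S_1$ lies in one of the two copies of $\R^d$, then $\Theta_1=0$ by isotropy. Only the planes spanned by $(\alpha,0)$ and $(0,\beta)$ are left, and
\be\label{first}
\d\Phi_R=\frac2\pi\sum_{\alpha,\beta\in R}\eta_\alpha\eta_\beta\;\Phi_{\alpha\beta}(\rho)\;\d\arcsin(\rho\,\alpha\cdot\beta),
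\ee
\[
\Phi_{\alpha\beta}=E\big[\eps_{R\cap\alpha^\perp}(X)\,\eps_{R\cap\beta^\perp}(Y)\,\big|\,\alpha\cdot X=\beta\cdot Y=0\big].
\]
Here $\eta_\alpha=\pm1$ is the sign for which $\eps_R(x)=\eta_\alpha\sgn(\alpha\cdot x)\,\eps_{R\cap\alpha^\perp}(x)$ near a generic point of the mirror $\alpha^\perp$. Note that $\Phi_{\alpha\alpha}=\Phi_{R\cap\alpha^\perp}$. From now on we write $\theta_c=\arcsin(c\rho)$.

\vskip.5cm
Let us see how the planar laws come out. For odd $l$ no two roots are orthogonal, so $\Phi_{\alpha\beta}=1$. The rotation by $2\pi/l$ preserves $\eps_R$, so the vectors $\eta_\alpha\alpha$ form a regular $l$-gon, and (\ref{first}) integrates to (\ref{odd}).

For even $l$, let $n_k$ be a fixed root rotated by $k\pi/l$, and let $n_k'$ be $n_k$ rotated by $\pi/2$. The rotation by $\pi/l$ reverses $\eps_R$. Near the $k$-th mirror we thus have $\eps_R(x)=\pm(-1)^k\sgn(n_k\cdot x)\sgn(n_k'\cdot x)$, with a sign $\pm$ independent of $k$. The inverse covariance of $Z$ is proportional to $\left(\begin{smallmatrix}I&-\rho I\\ -\rho I&I\end{smallmatrix}\right)$. Hence the correlation of $n_j'\cdot X$ and $n_k'\cdot Y$, given $n_j\cdot X$ and $n_k\cdot Y$, is $c\rho$ with $c=\cos\frac{\pi(j-k)}l$. The pair $(j,k)$ therefore contributes
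\[
(-1)^{j-k}\,\frac4{\pi^2}\int\theta_c\,\d\theta_c=(-1)^{j-k}\,\frac2{\pi^2}\,\theta_c^2,
\]
and the sum is (\ref{even}). So the squares appear exactly when two mirrors are perpendicular.

The first new case is $A_3$, with roots $(e_j-e_i)/\sqrt2$ for $1\le i<j\le4$ and signs $\eta=(-1)^{j-i-1}$. Each root is orthogonal to just one other. The six pairs $\alpha=\beta$ contribute $12\theta_1^2/\pi^2$. The $24$ ordered pairs with $|\alpha\cdot\beta|=1/2$ are equivalent under $W$. For $\alpha\propto e_2-e_1$ and $\beta\propto e_3-e_1$, the partial correlation of $X_4-X_3$ and $Y_4-Y_2$ is $\rho/(2-\rho^2)$. We get
\be\label{A3}
\Phi_{A_3}=\frac{12}{\pi^2}\arcsin^2\rho-\frac{96}{\pi^2}\int_0^{\rho}\arcsin\Big(\frac{s}{2-s^2}\Big)\frac{\d s}{\sqrt{4-s^2}}
=\frac{\rho^6}{2\pi^2}+O(\rho^8).
\ee

The behavior at both ends is easily found in general. When $u\to1^-$, only the terms $\alpha=\beta$ of (\ref{first}) are unbounded, and $\Phi_{\alpha\alpha}\to1$. The density of $g$ is then equivalent to $N/(\pi\sqrt{1-u})$. For small $u$, Mehler's expansion gives $\Phi_R=\sum_m\rho^m\|\eps_m\|^2$, where $\eps_m$ is the projection of $\eps_R$ on the Hermite polynomials of degree $m$ in the Gaussian $L^2$ space. Each $\eps_m$ is antisymmetric under $W$, hence divisible by $\prod_{\alpha\in R}\alpha\cdot x$. It follows that
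\be\label{small}
\Phi_R=O(\rho^N)\qquad\text{as }\rho\to0.
\ee

\vskip.5cm
One may wonder whether the integrals in (\ref{main}) can be carried out, as they can in the plane. Call a function \emph{elementary} if, on some interval, it is built from its variable and complex constants by finitely many algebraic operations, exponentials and logarithms. Our second result is the following.

\medskip\noindent
\emph{The function $P(g<u)$ is elementary if and only if every irreducible component of $W$ has rank at most two.}

\medskip
The condition is sufficient by (\ref{odd}) and (\ref{even}). For the converse we show that an elementary $\Phi_R$ must be a polynomial in the $\theta_c$, and then that no such polynomial fits.

Consider the arc-sines which occur in (\ref{main}), for $R$ and for its subsystems. The derivative of each is a rational function times the square root of a rational function. Let $K$ be the field generated over $\C(\rho)$ by these square roots, and let $V\subset K$ be the complex vector space spanned by these derivatives. Up to a constant factor, each arc-sine is the logarithm of an element of $K$, so its differential has only simple poles on the compact Riemann surface of $K$. A non-zero exact differential has a multiple pole. Therefore
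\be\label{exact}
a\in K\ \text{ and }\ a'\in V\quad\Longrightarrow\quad a'=0 .
\ee
Choose a basis $\omega_1,\dots,\omega_p$ of $V$ which contains the $\theta_c'$ for all non-zero values $c$ of $|\alpha\cdot\beta|$, with $\omega_1=\theta_1'$.

Let ${\cal A}$ be the $K$-vector space whose basis is the set of words in the letters $1,\dots,p$. An element of ${\cal A}$ is called \emph{constant} if its coefficients are in $\C$. Let $\partial_i$ delete the first letter of a word if that letter is $i$, and give $0$ otherwise. Define a $K$-linear map $I$ from ${\cal A}$ to functions, and an operator $D$ on ${\cal A}$, by
\[
I(\emptyset)=1,\qquad I(iw)=\int_0^\rho\omega_i\,I(w),\qquad D(aw)=a'w+a\sum_i\omega_i\,\partial_iw .
\]
Then $I(Dm)=I(m)'$. Formula (\ref{main}) says that $\Phi_R$ is the image under $I$ of a constant combination of words of length $r$. We need two facts. The first is a form of the known linear independence of iterated integrals \cite{DDMS}.

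\medskip\noindent
(i) \emph{A $D$-stable $K$-subspace $M$ of ${\cal A}$ is spanned by its constant elements, and these are stable under the $\partial_i$.}

\medskip
It is enough to consider words of bounded length. Order them compatibly with length, and take the reduced echelon basis $m_1,m_2,\dots$ of $M$. Thus the largest word $w_j$ of $m_j$ has coefficient $1$, it is absent from the other basis vectors, and $w_1<w_2<\cdots$. Suppose that $m_1,\dots,m_{j-1}$ are constant, and write $m_j=\sum a_ww$. The element $Dm_j$ of $M$ contains only words smaller than $w_j$. Hence $Dm_j=\sum_{k<j}b_km_k$, and the coefficient of $w_k$ gives $b_k=\sum_i\omega_ia_{iw_k}$. The coefficient of an arbitrary word $w$ then gives
\[
a_w'=\sum_{k<j}b_k\,[w]m_k-\sum_i\omega_i\,a_{iw},
\]
where $[w]m_k\in\C$ is the coefficient of $w$ in $m_k$, which is zero if $w$ is longer than $w_k$. If the coefficients of all words longer than $w$ are constant, the right-hand side lies in $V$, and $a_w'=0$ by (\ref{exact}). By downward induction on the length, $m_j$ is constant. So $M$ is defined by linear equations with constant coefficients. For a constant $m\in M$ we have $\sum\omega_i\partial_im\in M$. The $\omega_i$ being independent over $\C$, each $\partial_im$ belongs to $M$. This proves (i).

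As a consequence, every non-zero $D$-stable subspace contains the empty word. Applied to the kernel of $I$, this shows that $I$ is injective, and we identify ${\cal A}$ with its image. In particular, shorter words cannot represent $\Phi_R$, even with coefficients in $K$. The monomials in the functions $t_i=I(i)$ correspond to distinct symmetrized words. Thus the $t_i$ are algebraically independent over $K$, and $\partial_i$ acts on $K[t]$ as $\partial/\partial t_i$.

\medskip\noindent
(ii) \emph{If a constant combination $f$ of words of length $k$ is elementary, then $f$ is a homogeneous polynomial of degree $k$ in the $t_i$, with complex coefficients.}

\medskip
We argue by induction on $k$, the case $k\le1$ being clear. The $K$-span of $f$ and its derivatives consists of elementary functions, and by (i) it contains the $\partial_if$. Hence $f'=\sum\omega_i\partial_if$ belongs to $K[t]$. By Liouville's theorem \cite{rosenlicht}, an element of the differential field $K(t)$ with an elementary primitive has the form
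\[
f'=v'+\sum_jc_j\,v_j'/v_j,\qquad v,v_j\in K(t),\quad c_j\in\C .
\]
No irreducible polynomial $G\in K[t]$ divides $G'$, for otherwise $GK[t]$ would be a non-zero $D$-stable subspace not containing $1$. A pole of $v$ along $G$ would therefore give a pole of $v'$ of order at least two, which nothing can cancel. So $v\in K[t]$. After factoring the $v_j$, the coefficient of each $G'/G$ must vanish in the same way, and we obtain $(f-v)'\in K$.

Write $f-v=\sum a_ww$, and suppose that its longest words have length $L\ge2$. Their coefficients are then constant. For $w$ of length $L-1$ we have $a_w'=-\sum\omega_ia_{iw}$, so all the $a_{iw}$ vanish by (\ref{exact}), a contradiction. Hence $f\in K[t]$, and (ii) follows from the injectivity of $I$.

\medskip
Suppose now that $\Phi_R$ is elementary. The constant elements of ${\cal A}$ form the shuffle algebra. By Radford's theorem \cite{radford} this is a polynomial ring, and the $t_i$ are among its generators. The factors of a polynomial in the $t_i$ are thus polynomials in the $t_i$, and the law of each component of $R$ is elementary. So we may assume that $R$ is irreducible, of rank at least three, and look for a contradiction.

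By (\ref{first}), all the words of $\Phi_R$ begin with one of the letters $\theta_c'$, and the letter $\theta_1'$ comes only from $\alpha=\beta$. Therefore $\Phi_R$ is a homogeneous polynomial $Q$ of degree $r$ in the $\theta_c$ alone. The same remark gives, for any $R$,
\be\label{hered}
\partial_1\Phi_R=\frac2\pi\sum_{\alpha\in R}\Phi_{R\cap\alpha^\perp}.
\ee

For the types $A$, $D$ and $E$, the only values of $c$ are $1$ and $1/2$, so $Q$ is a product of $r$ linear forms. Such a form vanishes to order one at $\rho=0$, except for the multiples of $\theta_1-2\theta_{1/2}$, which vanish to order three. Hence (\ref{small}) requires $N\le3r$. This excludes the following groups:
\begin{center}
\begin{tabular}{c|ccccc}
 & $A_{n-1}$, $n\ge5$ & $D_n$, $n\ge5$ & $E_6$ & $E_7$ & $E_8$\\ \hline
$N$ & $n(n-1)/2$ & $n(n-1)$ & $36$ & $63$ & $120$\\
$r$ & $\lfloor n/2\rfloor$ & $2\lfloor n/2\rfloor$ & $4$ & $7$ & $8$
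\end{tabular}
\end{center}
For $A_3$ and $D_4$ we have $N=3r$, so $Q$ is a multiple of $(\theta_1-2\theta_{1/2})^r$. But in both cases $R\cap\alpha^\perp$ consists of $r-1$ mutually orthogonal roots. By (\ref{hered}), $\partial_1Q$ is then a non-zero multiple of $\theta_1^{r-1}$, which is a contradiction.

For $B_3$ and $H_3$ we have $r=3$, and we take $d=3$. Given a chain, let $\Delta_k$ be the determinant of the covariance of the projection of $Z$ on $S_1\oplus\dots\oplus S_k$, with $\Delta_0=1$. The conditional covariance in $S_k$ has determinant $\Delta_k/\Delta_{k-1}$. By (\ref{plane}), $\Theta_k'$ is therefore a rational function times $\sqrt{\Delta_k/\Delta_{k-1}}$. The product of these three square roots is $\sqrt{\Delta_3}=(1-\rho^2)^{3/2}$.

The polynomials $1-c^2\rho^2$ are independent modulo squares. Hence there is an automorphism $\tau$ of $K$ over $\C(\rho)$ which fixes $\sqrt{1-\rho^2}$ and reverses all the other $\sqrt{1-c^2\rho^2}$. It preserves $V$, so it acts on $V\otimes V\otimes V$, the space of constant combinations of words of length three. By the previous paragraph it fixes each term $\Theta_1'\otimes\Theta_2'\otimes\Theta_3'$ of (\ref{main}). Thus $Q$ is unchanged when all the $\theta_c$ with $c\ne1$ change sign. Every monomial of the cubic $Q$ then contains $\theta_1$, so that (\ref{hered}) determines $Q$.

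In $H_3$, the $15$ subsystems $R\cap\alpha^\perp$ are of type $A_1^2$. In $B_3$, six are of type $A_1^2$ and three of type $B_2$. Using $\Phi_{A_1^2}=4\theta_1^2/\pi^2$ and $\Phi_{B_2}=8(\theta_1^2-2\theta_{1/\sqrt2}^2)/\pi^2$, we would get
\[
Q=\frac{40}{\pi^3}\,\theta_1^3\quad\text{for }H_3,\qquad
Q=\frac{32}{\pi^3}\,\theta_1\big(\theta_1^2-3\,\theta_{1/\sqrt2}^2\big)\quad\text{for }B_3 .
\]
Both are exactly of order $\rho^3$, which contradicts (\ref{small}).

The remaining groups reduce to these two through (\ref{hered}). For $F_4$ and $H_4$, $\partial_1Q$ is a positive multiple of $\Phi_{B_3}$ and of $\Phi_{H_3}$ respectively. For $B_n$ with $n\ge4$, $\partial_1^{\,n-3}Q$ is a combination of $\Phi_{B_3}$, $\Phi_{B_2\times A_1}$ and $\Phi_{A_1^3}$. The first has a positive coefficient and the other two are elementary. In each case $\Phi_{B_3}$ or $\Phi_{H_3}$ would be elementary, and the proof is complete.

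\vskip.5cm
We turn finally to first passage and to particles on a line. As observed in the plane in \cite{CD}, scaling relates the two problems: $P(g<1/(1+t))$ is the probability that a Brownian motion started from a standard Gaussian point avoids $F$ until time $t$. Take the symmetric group acting on $\R^n$, for which $\eps_R(x)=\prod_{i<j}\sgn(x_j-x_i)$. We then obtain the probability $\Sigma_n(t)$ that $n$ independent Brownian particles, with independent standard Gaussian initial positions, have not met by time $t$. We have just seen that it is not elementary for $n\ge4$. It has nevertheless a simple series, in the variable
\[
q=\sqrt{1+t}-\sqrt t,\qquad\text{for which}\qquad \rho=\frac1{\sqrt{1+t}}=\frac{2q}{1+q^2}.
\]
The coefficients involve the Wallis integrals
\[
J_k=\frac1\pi\int_0^\pi\sin^kx\,\d x,\qquad J_0=1,\qquad (k+1)J_kJ_{k+1}=\frac2\pi .
\]

Let $\psi_k$ be the orthonormal Hermite functions in $L^2(\R,\d x)$; their use for vicious walkers is familiar \cite{BW,GLMS}. Mehler's formula can be written
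\[
\frac{\sqrt{1-q^2}}{2\sqrt\pi}\sum_{k\ge0}q^k\psi_k(x)\psi_k(y)
=\frac1{2\pi}\exp\Big(-\frac{(1+q^2)(x^2+y^2)-4qxy}{2(1-q^2)}\Big).
\]
The right-hand side is the density of a centered Gaussian pair with equal variances and correlation $\rho$. Since $\eps_R$ is invariant under dilations, we may use it for each pair $(X_i,Y_i)$ in (\ref{stab}). The $L^1$ norms of the $\psi_k$ grow at most polynomially, so for $q<1$ we can integrate term by term. Put $s_k=(2\sqrt\pi J_k)^{1/2}$ and $f_k=\psi_k/s_k$. Then
\be\label{expand}
\Sigma_n(t)=n!\,(1-q^2)^{n/2}\sum_{0\le k_1<\dots<k_n}C_{k_1\dots k_n}^2\prod_{i=1}^nJ_{k_i}q^{k_i},
\ee
where
\[
C_{k_1\dots k_n}=\int\eps_R(x)\prod_if_{k_i}(x_i)\,\d x=\int_{x_1<\dots<x_n}\det\big(f_{k_i}(x_j)\big)\,\d x .
\]
We have used the antisymmetry of $C$ to order the indices. By de Bruijn's formula \cite{debruijn}, $C_{k_1\dots k_n}$ is the Pfaffian of the matrix $(A_{k_ik_j})$, with
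\[
A_{jk}=\iint\sgn(y-x)\,f_j(x)f_k(y)\,\d x\,\d y .
\]
When $n$ is odd, this matrix is bordered by a last column with entries $\int f_{k_i}$.

The entries are found as in the Gaussian orthogonal ensemble \cite{mehta}. We have $s_ks_{k+1}=2\sqrt{2/(k+1)}$, so the usual relation $\psi_k'=\sqrt{k/2}\,\psi_{k-1}-\sqrt{(k+1)/2}\,\psi_{k+1}$ becomes
\[
\tfrac12\,s_k\psi_k'=f_{k-1}-f_{k+1},\qquad f_{-1}=0 .
\]
Since $\int f_0=1$, this shows that $\int f_k$ is $1$ for even $k$ and $0$ for odd $k$. Integrating the same relation against $\sgn(y-x)f_j(x)$ gives $A_{j,k+1}=A_{j,k-1}+\delta_{jk}$. Hence, for odd $k$, $A_{jk}$ equals $1$ if $j$ is even and smaller than $k$, and $0$ otherwise. Moreover $A$ is antisymmetric, and by parity it vanishes when both indices are even.

The entry $(i,j)$ above the diagonal of our Pfaffian is therefore $a_ib_j$. Here $a_i$ is the indicator that $k_i$ is even, $b_j$ is the indicator that $k_j$ is odd, and $b_{n+1}=1$ for the border. Such a Pfaffian equals $a_1b_2a_3b_4\cdots$. This follows by induction on expanding along the first row, where all the terms after the first cancel in consecutive pairs. Thus $C_{k_1\dots k_n}$ is $1$ if the indices are alternately even and odd, starting with an even one, and is $0$ otherwise. Inserting this in (\ref{expand}), we find that \emph{for all $n\ge1$ and $t>0$,}
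\be\label{wallis}
\Sigma_n(t)=n!\,(1-q^2)^{n/2}\sum_{\substack{0\le k_1<\dots<k_n\\ k_i\equiv i-1\ ({\rm mod}\ 2)}}\ \prod_{i=1}^nJ_{k_i}\,q^{k_i}.
\ee
The same series is the law $P(g<u)$ of the last collision of $n$ particles started together, with $q=(1-\sqrt{1-u})/\sqrt u$.

The first terms are
\[
\Sigma_2=\frac4\pi\Big(q-\frac{q^3}3+\frac{q^5}5-\cdots\Big),\qquad
\Sigma_3=\frac6\pi\Big(q^3-\frac34\,q^5+\cdots\Big),\qquad
\Sigma_4=\frac{32}{\pi^2}\,q^6+\cdots
\]
They agree with L\'evy's law, with (\ref{odd}) for $l=3$, and with (\ref{A3}), which was derived by an independent method.

All the terms of (\ref{wallis}) are positive, which makes the limit of many particles simple. Write $k_i=i-1+2\lambda_i$, so that $0\le\lambda_1\le\dots\le\lambda_n$ is a partition with at most $n$ parts. The recursion for $J_k$ gives $n!\,J_0\cdots J_{n-1}=\Gamma(\frac n2+1)(4/\pi)^{n/2}$. After factoring out the term $\lambda=0$, we are left with
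\[
\sum_\lambda q^{2(\lambda_1+\dots+\lambda_n)}\prod_{i=1}^n\frac{J_{i-1+2\lambda_i}}{J_{i-1}} .
\]
Each product is at most $1$, and for a fixed partition it tends to $1$ as $n\to\infty$. Dominated convergence and Euler's generating function for partitions give, for every fixed $t>0$,
\be\label{largen}
\Sigma_n(t)\sim\Gamma\Big(\frac n2+1\Big)\Big(\frac{4(1-q^2)}\pi\Big)^{n/2}\,q^{n(n-1)/2}\prod_{j\ge1}\frac1{1-q^{2j}},\qquad n\to\infty .
\ee
The right-hand side is also an upper bound for every $n$ and $t$. The remaining sum lies between $1$ and Euler's product, so the ratio of the two sides tends to $1$ as $t\to\infty$, uniformly in $n$. Since $q\sim1/(2\sqrt t)$, this contains Fisher's decay $t^{-n(n-1)/4}$ \cite{fisher}, together with its amplitude.

\end{document}
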